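\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\title{On the finite axiomatizability of free profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Call a profinite group $G$ \emph{finitely axiomatizable} (\emph{FA}) if some first-order sentence holds in $G$ and fails in every profinite group not isomorphic to $G$. A finitely generated (f.g.) profinite group is always determined by its complete theory \cite{JL}. Nies, Segal and Tent \cite{NST} began the study of those for which one sentence will do, and asked whether free pro-$p$ groups are among them. Segal has proved this for certain soluble relatively free pro-$p$ groups: the metabelian ones \cite{S1}, and the $2$-generator centre-by-metabelian and $\mathfrak{N}_{2}$-by-abelian ones \cite{S2}. I know of no such result for an absolutely free group. Here we obtain one, in the category of all profinite groups and in many others.

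Throughout, $\mathcal{C}$ is a class of finite groups closed under subgroups, quotients and extensions, and $\pi$ is the set of primes dividing the orders of its members. \emph{We assume that $\pi$ is infinite.} A class of finite groups is \emph{arithmetical} if the set of its multiplication tables is definable in $(\mathbb{N},+,\times)$; every decidable class is of this kind. The class of finite continuous images of $G$ is denoted $\mathcal{F}(G)$.

\begin{theorem}
\label{main}If $\mathcal{C}$ is arithmetical, then every non-abelian f.g. free pro-$\mathcal{C}$ group is FA. In particular, the free profinite group and the free prosoluble group of each finite rank $d\geq2$ are FA.
\end{theorem}

\begin{theorem}
\label{more}Let $\mathcal{C}$ be arithmetical. The following groups are FA:

\emph{(i)} the free pro-$\mathcal{C}$ product of two non-trivial f.g. pro-$\mathcal{C}$ groups $A_{1},A_{2}$, not both of order $2$, provided $\mathcal{F}(A_{1})$ and $\mathcal{F}(A_{2})$ are arithmetical;

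\emph{(ii)} the pro-$\mathcal{C}$ completion of the fundamental group of a closed orientable surface of genus at least $2$;

\emph{(iii)} the profinite completion of the fundamental group of an orientable hyperbolic $3$-manifold of finite volume.
\end{theorem}

Some hypothesis like `arithmetical' is unavoidable, as there are only countably many sentences. Both theorems rest on the following one, which needs no such hypothesis.

\begin{theorem}
\label{sets}Let $G$ be any of the groups named in Theorems \ref{main} and \ref{more}, and let $k\geq1$. There is a single formula which, as its parameters vary, defines every non-empty countable subset of $G^{(k)}$. There is another which defines every non-empty closed subset.
\end{theorem}

Thus the closed subgroups and the endomorphisms of a f.g. non-abelian free profinite group are uniformly definable. Abstract free groups behave in the opposite way: the non-abelian ones all have the same theory (\cite{Se}, \cite{KM1}), and their proper non-cyclic subgroups are never definable \cite{KM2}. There is a contrast with \cite{NST} too. The FA groups found there involve finitely many primes, and it is shown there that a pronilpotent group involving infinitely many primes, such as $\widehat{\mathbb{Z}}$, is never FA.

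In our proof the infinitude of $\pi$ is the main resource; the idea is a non-commutative version of G\"{o}del's coding by the Chinese Remainder Theorem. To each prime $\ell$ we attach an equation $w=\omega(\mathbf{t})$ in which two unknowns must have order prime to $\ell$. It can be solved freely in every chief factor except those of characteristic $\ell$, so one element $w$ can satisfy all these equations at once. In characteristic $\ell$ the equation is so restrictive that $w$ determines the subgroup generated by a suitably generic solution. For a single prime this mechanism disappears, and \emph{the question about free pro-$p$ groups is not settled here}.

Several ingredients are borrowed. Section \ref{red} adapts the familiar route from definable finite sequences to finite axiomatizability (see \cite{KMS}). Solving equations one chief factor at a time, with twisted commutators for the non-abelian factors, is the method of Nikolov and Segal \cite{NS1}. Step 1 of Proposition \ref{rigid} is a Fox-calculus form of the classical fact that a product of independent commutators is a test word.

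We use freely the following facts about a f.g. profinite group $G$ (\cite{NS1}, \cite{NS2}; see \cite{NST}, \S 2). The subgroups $G^{\prime}$ and $\gamma_{3}(G)$ are closed and definable; every subgroup of finite index is open and definable; and the subgroup $G^{n}$ generated algebraically by all $n$th powers is open. Also $G$ is Hopfian, and is determined among profinite groups by $\mathcal{F}(G)$ (\cite{RZ}, \S \S 2.5, 3.2).

The language is that of groups, and `definable' allows parameters. We write $\langle X\rangle$ for the \emph{closed} subgroup generated by $X$, $G^{(k)}$ for the Cartesian power, and $[a,b]=a^{-1}b^{-1}ab$.

\section{A reduction\label{red}}

Say that $G$ \emph{codes countable sets} if for each $k$ there is a formula $\psi_{k}(\mathbf{a};\mathbf{w})$ such that every non-empty countable subset of $G^{(k)}$ has the form $\{\mathbf{a}\mid G\models\psi_{k}(\mathbf{a};\mathbf{w})\}$ for some tuple $\mathbf{w}$ in $G$. Other values of $\mathbf{w}$ are allowed to define other sets.

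\begin{proposition}
\label{reduction}Let $G$ be a f.g. profinite group that codes countable sets and has an element of infinite order.

\emph{(i)} For each $k$, one formula defines all non-empty closed subsets of $G^{(k)}$.

\emph{(ii)} If $\mathcal{F}(G)$ is arithmetical then $G$ is FA.
\end{proposition}

\begin{proof}
Let $g$ have infinite order. The set $\{g^{n}\mid n\in\mathbb{N}\}$ is countable, and so are the graphs of the addition and multiplication that it inherits from $\mathbb{N}$. They are therefore defined by certain formulae with a parameter tuple $\mathbf{c}$. We now list axioms for a group $H$ with a tuple $\mathbf{c}$.

\medskip\noindent\textbf{A1.} These formulae define a structure $P$ which is the non-negative part of a discretely ordered ring.\medskip

So $\mathbb{N}$ is an initial segment of $P$. For $n\in P$, a \emph{list of length} $n$ is a function $\{i\in P\mid i<n\}\rightarrow H$ whose graph is empty or is defined by an instance of $\psi_{2}$. Quantifying over lists is first-order.

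\medskip\noindent\textbf{A2.} Appending any element of $H$ to a list gives a list.\medskip

By induction, every finite sequence in $H$ is then a list. For $m\in P$, let `$b=c^{m}$' mean that some list $f$ of length $m+1$ satisfies $f(0)=1$, $f(i+1)=f(i)c$ for $i<m$, and $f(m)=b$. For $m\in\mathbb{N}$ this has its usual meaning.

\medskip\noindent\textbf{A3.} For each $n\in P$ there exists $b\neq1$ such that, whenever $0<m\leq n$, we have $b=c^{m}$ for some $c$.\medskip

These axioms hold in $G$; for A3 take $b=g^{n!}$. Suppose that they hold in a profinite group $H$. If $n\in P\smallsetminus\mathbb{N}$, the element $b$ in A3 is an $m$th power for every positive integer $m$, so it lies in every open normal subgroup, which is absurd. Hence $P=\mathbb{N}$, and the lists are exactly the finite sequences. Using lists to form products, we obtain one formula in $h$ and $n$ that expresses `$h\in H^{n}$' in every such $H$.

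(i) A non-empty closed set $X\subseteq G^{(k)}$ has a countable dense subset $X_{0}$. A tuple lies in $X$ if and only if, for every $n>0$, it is congruent modulo $G^{n}$ to a member of $X_{0}$.

(ii) The group $G/G^{n}$ is the largest member of $\mathcal{F}(G)$ of exponent dividing $n$. So `$\mu$ is a multiplication table for $G/G^{n}$' is an arithmetical relation between $\mu$ and $n$, and the following is a first-order axiom.

\medskip\noindent\textbf{A4.} For each $n>0$ and each such table $\mu$, on $\{0,\ldots,s-1\}$ say, some list $f$ of length $s$ is a transversal to $H^{n}$ in $H$ and satisfies $f(i)f(j)\in f(\mu(i,j))H^{n}$ for all $i,j<s$.\medskip

Our sentence says that some $\mathbf{c}$ satisfies A1--A4. It holds in $G$. If it holds in a profinite group $H$, then $H/H^{n}\cong G/G^{n}$ for all $n$. Every finite continuous image of $H$ is then an image of $G$, so $H$ is finitely generated. Therefore each $H^{n}$ is open, $\mathcal{F}(H)=\mathcal{F}(G)$, and $H\cong G$.
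\end{proof}

\begin{lemma}
\label{transfer}Let $F$ be a definable f.g. closed normal subgroup of a profinite group $G$, with $\mathrm{C}_{G}(F)=1$. If $F$ codes countable sets then so does $G$.
\end{lemma}

\begin{proof}
If $F=\langle x_{1},\ldots,x_{d}\rangle$, then $g\mapsto([x_{1},g],\ldots,[x_{d},g])$ is a definable injection of $G$ into $F^{(d)}$.
\end{proof}

\section{Cocycle lemmas\label{coc}}

Modules will be finite continuous right modules. A \emph{cocycle} is a continuous map $\delta$ into a module satisfying $\delta(gh)=\delta(g)h+\delta(h)$; an example is the coboundary $g\mapsto m(g-1)$ of a vector $m$. For a closed subgroup $S$ put $[M,S]=\sum_{s\in S}M(s-1)$. It is enough here to let $s$ run over generators of $S$.

Until the end of Section \ref{cod}, $G$ is a f.g. pro-$\pi$ group with distinguished elements $x$ and $y$, and
\[
N=G^{\prime},\qquad L=\langle x\rangle N,\qquad\mathbb{Z}_{\pi}=\prod_{q\in\pi}\mathbb{Z}_{q}.
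\]
We make two assumptions, to be verified for our groups in Section \ref{ex}.

\medskip\noindent\textbf{H1.} For $\lambda\in\mathbb{Z}_{\pi}$, $[x,y]^{\lambda}\in\gamma_{3}(G)$ implies $\lambda=0$. The centralizers of $x$ and $y$ modulo $\gamma_{3}(G)$ are $\langle x\rangle N$ and $\langle y\rangle N$ respectively.

\medskip\noindent\textbf{H2.} For each $q\in\pi$, each $\mathbb{F}_{q}L$-module $M$ and each open subgroup $K$ of $N$, there is a cocycle $\delta:L\rightarrow M$ with $\delta(K)=M$.\medskip

By H1, the map $\lambda\mapsto x^{\lambda}N$ is an isomorphism $\mathbb{Z}_{\pi}\rightarrow L/N$. Fix a prime $p\in\pi$ and put $\Lambda=\pi\smallsetminus\{p\}$; the letter $\ell$ always denotes a member of $\Lambda$. Each element $z$ is the product of its $\ell$-part $z_{(\ell)}$ and its $\ell^{\prime}$-part $z_{(\ell^{\prime})}$, both in $\langle z\rangle$. We call $z$ an \emph{$\ell^{\prime}$-element} if $z_{(\ell)}=1$.

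\begin{lemma}
\label{contain}Let $q$ be a prime and let $S,T$ be closed subgroups of $L$. Then $T\leq S$ provided that one of the following holds for all $\mathbb{F}_{q}L$-modules $M$:

\emph{(a)} $[M,T]\subseteq[M,S]$;

\emph{(b)} every vector of $M$ fixed by $S$ is fixed by $T$.
\end{lemma}

\begin{proof}
Let $K$ be an open normal subgroup of $L$ and take $M=\mathbb{F}_{q}[L/K]$. The cosets $gSK$ form a basis of $M/[M,S]$, so $t-1\in[M,S]$ forces $t\in SK$. The sum of the elements of $SK/K$ is a vector whose stabilizer is $SK$. In either case $T\leq SK$ for every $K$.
\end{proof}

\bigskip

The next lemma depends on the classification of finite simple groups.

\begin{lemma}
\label{twisted}There is an absolute constant $D$ with the following property. Let $T$ be a non-abelian minimal normal subgroup of a finite group $E$, and let $b_{j},c_{j}\in E$ for $1\leq j\leq D$. Then every element of the coset $T\prod_{j}[b_{j},c_{j}]$ has the form $\prod_{j}[b_{j}^{\ast},c_{j}^{\ast}]$ with $b_{j}^{\ast}\in Tb_{j}$ and $c_{j}^{\ast}\in Tc_{j}$.
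\end{lemma}

\begin{proof}
For automorphisms $\sigma,\tau$ of $T$ put
\[
T_{\sigma,\tau}=\{u^{-1}v^{-1}u^{\sigma}v^{\tau}\mid u,v\in T\}.
\]
By \cite{NS1}, Proposition 11.1, there is an absolute constant $D$ such that any direct product $T$ of non-abelian finite simple groups satisfies $T=T_{\sigma_{1},\tau_{1}}\cdots T_{\sigma_{D},\tau_{D}}$, for arbitrary automorphisms $\sigma_{j},\tau_{j}$. Now
\[
[\alpha b,\beta c]=(\alpha^{b})^{-1}(\beta^{cb})^{-1}\alpha^{cb}\beta^{b^{-1}cb}\,[b,c].
\]
As $\alpha$ and $\beta$ range over $T$, this ranges over a set $T_{\sigma,\tau}[b,c]$. Any $E$-conjugate of $T_{\sigma,\tau}$ is a set of the same form, so we may move the factors $[b_{j},c_{j}]$ to the right and apply the quoted result.
\end{proof}

\bigskip

Put $r=2D+4$ and
\[
\omega(t_{1},\ldots,t_{r})=t_{1}t_{2}^{-1}[t_{3},t_{4}][t_{5},t_{6}]\cdots[t_{r-1},t_{r}].
\]
A \emph{block} is a pair $B=(\mathbf{t},\mathbf{t}^{\prime})$ of $r$-tuples in $L$ such that $t_{3}=t_{3}^{\prime}\in xN$. This common entry is the \emph{key} of $B$; we count it once, so that $B$ has $2r-1$ entries. The \emph{value} of $B$ is $(\omega(\mathbf{t}),\omega(\mathbf{t}^{\prime}))$. The entries $t_{1},t_{2},t_{1}^{\prime},t_{2}^{\prime}$ are \emph{special}, and $B$ is an \emph{$\ell$-block} if they are $\ell^{\prime}$-elements.

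Let $B$ be an $\ell$-block, let $q\in\{p,\ell\}$, and let $M$ be an $\mathbb{F}_{q}L$-module. An \emph{assignment} attaches a vector $m_{z}\in M$ to each of the $2r-1$ entries $z$, subject to one restriction:
\[
m_{z}\in M(z-1)\quad\text{if }q=\ell\text{ and }z\text{ is special.}
\]
Call $B$ \emph{$M$-generic} if for every assignment there is a cocycle $\delta:L\rightarrow M$ with $\delta(z)=m_{z}$ for all entries $z$. Call $B$ \emph{generic} if it is $M$-generic for all such $q$ and $M$.

\begin{proposition}
\label{rigid}Let $B$ be a generic $\ell$-block.

\emph{(i)} Every $\ell$-block with the same value as $B$ has the same key.

\emph{(ii)} $\mathrm{C}_{L}(z)=\langle z\rangle$ for each entry $z$ of $B$.
\end{proposition}

\begin{proof}
(i) Say $B=(\mathbf{t},\mathbf{t}^{\prime})$, and let $(\mathbf{s},\mathbf{s}^{\prime})$ be the other block. Put
\[
T=\langle t_{1},\ldots,t_{r}\rangle,\qquad S=\langle s_{1},\ldots,s_{r}\rangle,\qquad w=\omega(\mathbf{t})=\omega(\mathbf{s}).
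\]

\emph{Step 1: $T\leq S$.} Let $M$ be an $\mathbb{F}_{\ell}L$-module, and let $W$ be the subspace consisting of the vectors $\delta(w)$, for all cocycles $\delta:L\rightarrow M$. Each $\delta$ induces a homomorphism from $S$ to the abelian $\ell$-group $M/[M,S]$. This kills commutators and $\ell^{\prime}$-elements, hence kills $\omega(\mathbf{s})$. Thus $W\subseteq[M,S]$. By Lemma \ref{contain}(a) it will suffice to prove that $[M,T]\subseteq W$.

Write $w=w_{1}\cdots w_{n}$, where $w_{1}=t_{1}$, $w_{2}=t_{2}^{-1}$ and the other $w_{i}$ are the commutators in $\omega(\mathbf{t})$. Let $T_{i}$ be generated by the entries occurring in $w_{i},\ldots,w_{n}$, with $T_{n+1}=1$. Suppose inductively that $[M,T_{i+1}]\subseteq W$. If $\delta$ vanishes on the entries of $\mathbf{t}$ not occurring in $w_{i}$, then
\[
\delta(w)=\delta(w_{i})w_{i+1}\cdots w_{n}\equiv\delta(w_{i})\pmod{[M,T_{i+1}]},
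\]
so $\delta(w_{i})\in W$. For $i=1,2$, genericity allows $\delta(w_{i})$ to be any vector in $M(t_{i}-1)$. If $w_{i}=[b,c]$, then
\[
\delta(w_{i})=\delta(b)c\left(1-(c^{-1})^{bc}\right)+\delta(c)\left(1-b^{c}\right).
\]
Here $\delta(b)$ and $\delta(c)$ are arbitrary, and $\langle c^{bc},b^{c}\rangle=\langle b,c\rangle$. So $\delta(w_{i})$ can be any vector in $[M,\langle b,c\rangle]$. In all cases $[M,T_{i}]\subseteq W$, which completes the induction.

\emph{Step 2: $T=S$.} Now let $M$ be an $\mathbb{F}_{p}L$-module. By Step 1 we have a linear map
\[
Z^{1}(S,M)\rightarrow M^{(r)},\qquad\delta\mapsto(\delta(t_{1}),\ldots,\delta(t_{r})),
\]
and by genericity it is surjective. As $S$ has $r$ generators, $|Z^{1}(S,M)|\leq|M|^{r}$, so the map is injective. Applied to coboundaries, this says that a vector fixed by $T$ is fixed by $S$. Lemma \ref{contain}(b) gives $S\leq T$.

\emph{Step 3.} The same argument applies to $\mathbf{t}^{\prime}$ and $\mathbf{s}^{\prime}$. Hence $s_{3}\in T\cap T^{\ast}$, where $T^{\ast}=\langle t_{1}^{\prime},\ldots,t_{r}^{\prime}\rangle$. Let $m$ be a vector fixed by $t_{3}$ in an $\mathbb{F}_{p}L$-module. By genericity, some cocycle $\delta$ agrees with the coboundary of $m$ on $T$ and vanishes on $T^{\ast}$; the two requirements agree at the key. Then $m(s_{3}-1)=\delta(s_{3})=0$. So $s_{3}=t_{3}^{\lambda}$ for some $\lambda\in\mathbb{Z}_{\pi}$, by Lemma \ref{contain}(b). Both keys lie in $xN$, so $\lambda=1$.

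(ii) Suppose that $c\in L$ commutes with $z$. Every cocycle then satisfies $\delta(z)(c-1)=\delta(c)(z-1)$. In an $\mathbb{F}_{p}L$-module $M$ the vector $\delta(z)$ is arbitrary, so $M(c-1)\subseteq M(z-1)$. Lemma \ref{contain}(a) gives $c\in\langle z\rangle$.
\end{proof}

\section{Simultaneous equations\label{sim}}

Fix $k\geq1$, and for each $\ell\in\Lambda$ fix an arbitrary tuple
\[
\mathbf{a}_{\ell}=(a_{\ell1},\ldots,a_{\ell k})\in N^{(k)}.
\]
Let $Y_{\ell}$ be the set of sequences $(B_{0},\ldots,B_{k})$ of $\ell$-blocks such that
\begin{itemize}
\item all special entries lie in the coset $x_{(\ell^{\prime})}N$;
\item the keys $g_{0},\ldots,g_{k}$ satisfy $g_{j}=g_{0}a_{\ell j}$ for $1\leq j\leq k$.
\end{itemize}
This is a non-empty closed subset of a finite power of $L$. The \emph{value} of such a sequence is the list of the values of its blocks; it lies in $N^{(2k+2)}$.

\begin{proposition}
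\label{crt}There exist $\xi_{\ell}\in Y_{\ell}$ $(\ell\in\Lambda)$, all having the same value, such that every block of every $\xi_{\ell}$ is generic.
\end{proposition}

Put $Y=\prod_{\ell\in\Lambda}Y_{\ell}$, a compact space. Let $\mathcal{K}$ be the set of open subgroups of $N$ that are normal in $L$. For $K\in\mathcal{K}$, let $Z(K)$ be the closed set of those $\xi=(\xi_{\ell})\in Y$ whose components all have the same value modulo $K$. Thus $Z(N)=Y$. Put $Z=\bigcap_{K\in\mathcal{K}}Z(K)$. A congruence between points of $Y$ is understood entry by entry, in all components.

\begin{lemma}
\label{lift}Let $K\in\mathcal{K}$ and $\xi\in Z(K)$.

\emph{(i)} Suppose that $K\geq K_{1}\in\mathcal{K}$ and that $K/K_{1}$ is a $q$-group, where $q\in\{p,h\}$ and $h\in\Lambda$. Then there exists $\eta\in Z(K_{1})$ with $\eta\equiv\xi\pmod K$ and $\eta_{h}=\xi_{h}$.

\emph{(ii)} There exists $\eta\in Z$ with $\eta\equiv\xi\pmod K$.
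\end{lemma}

\begin{proof}
(i) Let $\ell\neq h$, so that $\ell\neq q$. Let $\mathbf{t}$ be one of the $r$-tuples in $\xi_{\ell}$. The corresponding coordinate of the value of $\xi_{h}$ is $c\,\omega(\mathbf{t})$ for some $c\in K$. Since $t_{1}$ is an $\ell^{\prime}$-element, $(ct_{1})_{(\ell)}$ lies in $K$, and hence in $K_{1}$. Replace $t_{1}$ by $(ct_{1})_{(\ell^{\prime})}$, an $\ell^{\prime}$-element congruent to $ct_{1}$ modulo $K_{1}$. Doing this for every such $\ell$ and $\mathbf{t}$ produces $\eta$.

(ii) Choose a chain $K=K_{0}>K_{1}>\cdots$ in $\mathcal{K}$ with trivial intersection, such that each $K_{i}/K_{i+1}$ is a chief factor of $L$. Every point of $Z(K_{i})$ is congruent modulo $K_{i}$ to a point of $Z(K_{i+1})$. If the chief factor is abelian, this follows from (i). If it is non-abelian, keep one component fixed, and use Lemma \ref{twisted} to adjust the entries $t_{5},\ldots,t_{r}$ of each $r$-tuple in the other components.

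The closed sets $\{\eta\in Z(K_{i})\mid\eta\equiv\xi\pmod K\}$ are therefore non-empty. They form a descending chain, so they have a common point.
\end{proof}

\bigskip

\begin{proof}[Proof of Proposition \ref{crt}]
The space $Z$ is compact, and it is non-empty by Lemma \ref{lift}(ii). Fix $\ell\in\Lambda$, an index $j\in\{0,\ldots,k\}$, a prime $q\in\{p,\ell\}$ and an $\mathbb{F}_{q}L$-module $M$. Let $O$ be the set of $\xi\in Z$ such that the block $B_{j}$ of $\xi_{\ell}$ is $M$-generic. There are only countably many such sets, as $L$ is countably based. By Baire's theorem it suffices to show that $O$ is open and dense in $Z$.

It is open because $M$-genericity is witnessed by finitely many cocycles, and both these and the action of $L$ on $M$ are locally constant.

For density, let $\xi\in Z$, and let $K\in\mathcal{K}$ be small enough to act trivially on $M$. We shall find a point of $O$ congruent to $\xi$ modulo $K$. Let $I$ be the finite set of all assignments for the block $B_{j}$ of $\xi_{\ell}$; it is unaffected by changing entries modulo $K$. Put $V=M^{I}$. For each entry $z$, let $v_{z}\in V$ be the vector whose coordinate at each assignment is the corresponding $m_{z}$.

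By H2 there is a cocycle $\Delta:L\rightarrow V$ with $\Delta(K)=V$. For $c\in K$ and $g\in L$ we have
\[
\Delta(gc)=\Delta(g)+\Delta(c),\qquad\Delta(c^{g})=\Delta(c)g.
\]
Hence $K_{1}=\{c\in K\mid\Delta(c)=0\}$ belongs to $\mathcal{K}$, the quotient $K/K_{1}$ is a $q$-group, and $\Delta$ is constant on cosets of $K_{1}$. We alter each entry $z$ of $B_{j}$ within $zK$ so that its image under $\Delta$ becomes $v_{z}$.

\begin{itemize}
\item If $z$ is not special, replace it by $zc$ for a suitable $c\in K$.

\item If $z$ is special and $q=p$, choose $c$ in the same way and replace $z$ by $(zc)_{(\ell^{\prime})}$. As in Lemma \ref{lift}(i), this is congruent to $zc$ modulo $K_{1}$.

\item If $z$ is special and $q=\ell$, then $v_{z}\in V(z-1)$. Also $\Delta(z)\in V(z-1)$, because $\Delta$ induces a homomorphism from the pro-$\ell^{\prime}$ group $\langle z\rangle$ to the $\ell$-group $V/V(z-1)$. For $c\in K$ we have
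\[
\Delta(z^{c})=\Delta(z)-\Delta(c)(z-1),
\]
so we may replace $z$ by a suitable conjugate $z^{c}$.
\end{itemize}

Next, alter the keys of the other blocks of $\xi_{\ell}$ so as to restore the relations $g_{i}=g_{0}a_{\ell i}$. This changes them only modulo $K$, so we now have a point of $Z(K)$. Apply Lemma \ref{lift}(i) with $h=\ell$, and then Lemma \ref{lift}(ii) with $K_{1}$ in place of $K$. We reach a point of $Z$, congruent to $\xi$ modulo $K$, in which $\Delta$ still takes the prescribed values on the entries of $B_{j}$. The coordinates of $\Delta$ are cocycles into $M$, and between them they realize all the assignments. So this point lies in $O$.
\end{proof}

\section{Coding countable sets\label{cod}}

\begin{proposition}
\label{coding}Under hypotheses H1 and H2, the group $G$ has trivial centre and codes countable sets.
\end{proposition}

\begin{proof}
By H1, the subgroups $L$ and $\langle y\rangle N$ are definable, as are $N$ and $\gamma_{3}(G)$. Call $u\in L$ \emph{good} if it satisfies the following first-order conditions:

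\begin{enumerate}
\item[(a)] $u\in xz^{p}N$ for some $z\in L$;
\item[(b)] $[u,v]\in\gamma_{3}(G)$ for some $v\in\langle y\rangle N\smallsetminus N$;
\item[(c)] $\mathrm{C}_{N}(u)=1$.
\end{enumerate}

Say $u\in x^{\lambda}N$. Then (a) means that $\lambda\equiv1\pmod{p\mathbb{Z}_{\pi}}$. By H1, (b) means that $\lambda\mu=0$ for some $\mu\neq0$ in $\mathbb{Z}_{\pi}$, that is, some component of $\lambda$ is zero. So if $u$ is good then $\lambda_{\ell}=0$ for some $\ell\in\Lambda$. For any such $\ell$ we have $u_{(\ell)}\in\mathrm{C}_{N}(u)=1$, and $u$ is an $\ell^{\prime}$-element.

Let $\psi(a_{1},\ldots,a_{k};\mathbf{w})$ be a formula, with the further parameters $x$ and $y$, asserting:

\begin{quote}
\emph{there exist blocks $B_{0},\ldots,B_{k}$ whose list of values is $\mathbf{w}$, whose keys satisfy $g_{j}=g_{0}a_{j}$ for $1\leq j\leq k$, and whose special entries are all good and all congruent modulo $N$.}
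\end{quote}

Let $X$ be a non-empty countable subset of $N^{(k)}$. Since $\Lambda$ is infinite, we may write $X=\{\mathbf{a}_{\ell}\mid\ell\in\Lambda\}$, allowing repetitions. Take the sequences $\xi_{\ell}$ provided by Proposition \ref{crt}, and let $\mathbf{w}$ be their common value. We claim that $\psi(\,\cdot\,;\mathbf{w})$ defines $X$.

Each special entry $u$ of $\xi_{\ell}$ lies in $x_{(\ell^{\prime})}N$, so it satisfies (a) and (b). The group $\langle u\rangle$ is an image of $\mathbb{Z}_{\pi\smallsetminus\{\ell\}}$, and its image in $L/N$ is isomorphic to $\mathbb{Z}_{\pi\smallsetminus\{\ell\}}$. Hence $\langle u\rangle\cap N=1$, and (c) follows from Proposition \ref{rigid}(ii). Thus $\xi_{\ell}$ witnesses $\psi(\mathbf{a}_{\ell};\mathbf{w})$.

Conversely, suppose that $B_{0},\ldots,B_{k}$ witness $\psi(\mathbf{a};\mathbf{w})$. Their special entries are good and lie in one coset of $N$, so there is a single $\ell\in\Lambda$ for which they are all $\ell^{\prime}$-elements. Each $B_{j}$ is then an $\ell$-block with the same value as the $j$th block of $\xi_{\ell}$. By Proposition \ref{rigid}(i) it has the same key, whence $\mathbf{a}=\mathbf{a}_{\ell}$. This proves the claim.

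Finally, H1 shows that the centre of $G$ lies in $L\cap\langle y\rangle N=N$. It is therefore trivial, since good elements exist. So if $G=\langle x_{1},\ldots,x_{d}\rangle$, the map $g\mapsto([x_{1},g],\ldots,[x_{d},g])$ is a definable injection of $G$ into $N^{(d)}$. This transfers the claim from $N$ to $G$.
\end{proof}

\section{Free products and surface groups\label{ex}}

Here $\amalg$ denotes the free pro-$\mathcal{C}$ product.

\begin{lemma}
\label{verify}Hypotheses H1 and H2 hold in each of the following cases:

\emph{(a)} $G=A\amalg F$, where $A$ is a f.g. pro-$\mathcal{C}$ group, possibly trivial, and $F$ is the free pro-$\mathcal{C}$ group on $x,y$;

\emph{(b)} $G$ is the pro-$\mathcal{C}$ completion of the abstract group $\Gamma$ with generators $x,y,u_{2},v_{2},\ldots,u_{e},v_{e}$ and single relator $[x,y][u_{2},v_{2}]\cdots[u_{e},v_{e}]$, where $e\geq2$.
\end{lemma}

\begin{proof}
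\emph{H1 in case (a).} For $q\in\pi$, the Heisenberg group over $\mathbb{Z}/q^{n}$ belongs to $\mathcal{C}$; let $\alpha,\beta$ be its standard generators. The homomorphisms
\[
x\mapsto\alpha,\qquad y\mapsto\beta,\qquad A\rightarrow1
\]
give the first assertion. They also show that if $g\in ax^{\lambda}y^{\mu}N$, with $a\in A$, and $[g,x]\in\gamma_{3}(G)$, then $\mu=0$. If $a\notin A^{\prime}$, choose a homomorphism $\chi$ from $A$ to some $\mathbb{Z}/q^{n}$ with $\chi(a)\neq0$. Then $[g,x]$ survives under the homomorphism
\[
x\mapsto\alpha,\qquad y\mapsto1,\qquad b\mapsto\beta^{\chi(b)}\quad(b\in A),
\]
a contradiction. So $g\in\langle x\rangle N$. The argument for $y$ is the same.

\emph{H1 in case (b).} Here $G/N$ is the free $\mathbb{Z}_{\pi}$-module on the given generators, and $N/\gamma_{3}(G)$ is its exterior square modulo the multiples of $x\wedge y+\sum_{i}u_{i}\wedge v_{i}$. The coefficient of $u_{2}\wedge v_{2}$ in $g\wedge x$ or $g\wedge y$ is zero. So such an element vanishes in $N/\gamma_{3}(G)$ only if it vanishes in the exterior square, and H1 follows.

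\emph{H2.} Given $M$ and $K$, choose an open normal subgroup $K_{0}$ of $G$ such that $K_{0}\cap N\leq K$ and $K_{0}\cap L$ acts trivially on $M$. As an $L$-module, $M$ is a quotient of a free $\mathbb{F}_{q}[G/K_{0}]$-module of finite rank. We may therefore assume that $M$ is a $G/K_{0}$-module.

Let $m$ be the order of $y$ modulo $K_{0}$. Let $s$ be a power of $q$ exceeding $|M|+\dim M$, and put $n=ms$. Let $U$ be the kernel of the homomorphism $G\rightarrow\mathbb{Z}/n$ that sends $y$ to $1$ and kills the other generators (including $A$, in case (a)). Then $L\leq U$. Put $c=x$ in case (a) and $c=u_{2}$ in case (b), and set
\[
c_{i}=c^{y^{im}}\qquad(0\leq i<s).
\]

Cocycles $U\rightarrow M$ correspond to lifts of the natural map $U\rightarrow G/K_{0}$ to the split extension of $M$ by $G/K_{0}$, which belongs to $\mathcal{C}$. In case (a), $U$ is the free pro-$\mathcal{C}$ product of $\langle y^{n}\rangle$ and the groups $(A\amalg\langle x\rangle)^{y^{i}}$, $0\leq i<n$. So a cocycle can take arbitrary values on the $c_{i}$.

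In case (b), $U$ is the pro-$\mathcal{C}$ completion of $\Gamma\cap U$. The Reidemeister--Schreier method, followed by elimination of the $x^{y^{i}}$ with $0<i<n$, presents $\Gamma\cap U$ with one relator on the generators $y^{n}$, $x$, $u_{j}^{y^{i}}$, $v_{j}^{y^{i}}$ $(2\leq j\leq e,\ 0\leq i<n)$. So the values of a cocycle on these generators are subject to a single $M$-valued linear condition.

In both cases, the tuples $(\delta(c_{1}),\ldots,\delta(c_{s-1}))$ arising from cocycles with $\delta(c_{0})=0$ form a subspace of codimension at most $\dim M$ in $M^{(s-1)}$. After deleting at most $\dim M$ suitable coordinates, this subspace projects onto the product of the remaining ones, of which there are at least $|M|$. Hence there is a cocycle with $\delta(c_{0})=0$ such that the $\delta(c_{i})$ run through all of $M$. Now
\[
c_{0}^{-1}c_{i}=[c,y^{im}]\in N\cap K_{0}\leq K\qquad\text{and}\qquad\delta(c_{0}^{-1}c_{i})=\delta(c_{i}).
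\]
The restriction of $\delta$ to $L$ is the required cocycle.
\end{proof}

\bigskip

By Proposition \ref{coding}, the groups in this lemma have trivial centre and code countable sets. They include the non-abelian f.g. free pro-$\mathcal{C}$ groups and the groups of Theorem \ref{more}(ii).

Now let $G=A_{1}\amalg A_{2}$ be as in Theorem \ref{more}(i). Choose non-trivial finite images $Q_{i}$ of $A_{i}$, not both of order $2$, and let $U$ be the kernel of $G\rightarrow Q_{1}\times Q_{2}$. By the Kurosh theorem (\cite{RZ}, Theorem 9.1.9), $U$ has a free pro-$\mathcal{C}$ group of rank $(|Q_{1}|-1)(|Q_{2}|-1)\geq2$ as a free factor. So $U$ falls under Lemma \ref{verify}(a).

As $U$ has trivial centre, $\mathrm{C}_{G}(U)$ is a finite normal subgroup of $G$. It is trivial, because a finite subgroup of $G$ is conjugate into some $A_{i}$, and distinct conjugates of $A_{i}$ intersect trivially (\cite{R}, \S 7.1; \cite{RZ}, Theorem 9.1.12). By Lemma \ref{transfer}, $G$ codes countable sets.

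Each of these groups has an element of infinite order. Suppose that $\mathcal{C}$ is arithmetical. Then so is $\mathcal{F}(G)$ whenever $G$ is the pro-$\mathcal{C}$ completion of a finitely presented group. The same holds for $G=A_{1}\amalg A_{2}$ when both $\mathcal{F}(A_{i})$ are arithmetical, since $\mathcal{F}(G)$ consists of the $\mathcal{C}$-groups generated by a member of $\mathcal{F}(A_{1})$ and a member of $\mathcal{F}(A_{2})$. Proposition \ref{reduction} now gives Theorem \ref{main}, parts (i) and (ii) of Theorem \ref{more}, and the corresponding cases of Theorem \ref{sets}.

\section{Hyperbolic $3$-manifolds}

Let $\Gamma$ be the fundamental group of an orientable hyperbolic $3$-manifold of finite volume, and put $G=\widehat{\Gamma}$. We need two deep results.

\begin{itemize}
\item (\cite{A}, \cite{W}) $\Gamma$ has a normal subgroup of finite index $\Gamma_{0}=\Sigma\rtimes\mathbb{Z}$, where $\Sigma$ is the fundamental group of a compact orientable surface of negative Euler characteristic.

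\item For each $\gamma\in\Gamma$, the centralizer $\mathrm{C}_{G}(\gamma)$ is the closure of $\mathrm{C}_{\Gamma}(\gamma)$. Indeed, all subgroups of finite index in $\Gamma$ are conjugacy separable (\cite{HWZ}, Theorem 1.3), and this implies the statement about centralizers (\cite{M}, Corollary 12.3).
\end{itemize}

The closure of $\Gamma_{0}$ is an open normal subgroup $U=\widehat{\Sigma}\rtimes\widehat{\mathbb{Z}}$ of $G$. By Section \ref{ex}, $\widehat{\Sigma}$ has trivial centre and codes countable sets.

Choose loxodromic generators $x_{1},\ldots,x_{d}$ for $\Sigma$. (Take one loxodromic element of $\Sigma$, and multiply each member of a finite generating set by a suitable power of it.) Each $\mathrm{C}_{\Gamma}(x_{i})$ is infinite cyclic. As $\Gamma_{0}/\Sigma$ is torsion-free, we have $\mathrm{C}_{\Gamma_{0}}(x_{i})\leq\Sigma$, and so $\mathrm{C}_{U}(x_{i})\leq\widehat{\Sigma}$. Since $U^{\prime}$ lies between $\widehat{\Sigma}^{\prime}$ and $\widehat{\Sigma}$, it follows that
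\[
\widehat{\Sigma}=U^{\prime}\,\mathrm{C}_{U}(x_{1})\cdots\mathrm{C}_{U}(x_{d}).
\]
Thus $\widehat{\Sigma}$ is definable in $U$. Also $\mathrm{C}_{U}(\widehat{\Sigma})$ is the centre of $\widehat{\Sigma}$, which is trivial. By Lemma \ref{transfer}, $U$ codes countable sets.

The subgroup $\mathrm{C}_{G}(U)$ meets $U$ trivially, so it is finite, and it lies in the procyclic group $\mathrm{C}_{G}(x_{1})$. Now $\Sigma$ is torsion-free and residually a finite $q$-group for every prime $q$, so $\langle x_{1}\rangle\cong\widehat{\mathbb{Z}}$. Hence $\mathrm{C}_{G}(x_{1})\cong\widehat{\mathbb{Z}}$ is torsion-free, and $\mathrm{C}_{G}(U)=1$. A second application of Lemma \ref{transfer} shows that $G$ codes countable sets.

As $\Gamma$ is finitely presented, $\mathcal{F}(G)$ is decidable, and Proposition \ref{reduction} applies. This finishes the proofs of Theorems \ref{more} and \ref{sets}.

\end{document}
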